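\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ie}{I_{\varepsilon}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Subsonic limit for the quantum Zakharov system]
{A short proof of the fourth order nonlinear Schr\"odinger limit
for the quantum Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Lin and Segata obtained rates of convergence for the quantum
Zakharov system, in dimensions one to three, as the ionic speed of sound
tends to infinity. We give a short proof of their theorems. We multiply
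the solution of the limit equation by an explicit phase and control the
remaining error by one energy estimate. The proof needs no weighted
norms, and it removes the logarithmic loss in dimension two.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $d=1,2,3$. The subject of this paper is the quantum Zakharov system
\begin{equation}\label{QZ}
\left\{
\begin{aligned}
&i\pt_tE_\lambda+\Delta E_\lambda-\ve^2\Delta^2E_\lambda
 =n_\lambda E_\lambda,\\
&\lambda^{-2}\pt_t^2n_\lambda-\Delta n_\lambda+\ve^2\Delta^2n_\lambda
 =\Delta|E_\lambda|^2,\\
&(E_\lambda,n_\lambda,\pt_tn_\lambda)|_{t=0}=(E_0,n_0,n_1),
\end{aligned}
\right.
\qquad t\ge0,\ x\in\R^d.
\end{equation}
Here $E_\lambda$ is complex valued and $n_\lambda$ is real valued. The
quantum parameter $\ve\in(0,1]$ is fixed, and $\lambda\ge1$ is the ionic
speed of sound. The system comes from the work of
Garcia-Haas-Oliveira-Goedert \cite{GHOG} and Haas-Shukla \cite{HS} on
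Langmuir waves in quantum plasmas. For $\ve=0$ it is the classical system
of Zakharov \cite{Z}.

We first recall what is known about the limit $\lambda\to\infty$ when
$\ve=0$. Schochet-Weinstein \cite{SW} proved convergence to the cubic
nonlinear Schr\"odinger equation, and Added-Added \cite{AA} gave the first
rates. Ozawa-Tsutsumi \cite{OT2} found the optimal rates for rapidly
decaying data: $\lambda^{-1}$ in general, and $\lambda^{-2}$ when
$n_0+|E_0|^2=0$. See also Kenig-Ponce-Vega \cite{KPV}, and
Masmoudi-Nakanishi \cite{MN} for convergence in the energy space.
Recently Jia-Shen-Wu \cite{JSW} obtained the optimal rates for $d=3$ in
unweighted Sobolev spaces of low regularity, by normal forms and bilinear
Strichartz estimates.

For $\ve>0$, global well-posedness of \eqref{QZ} was proved by
Guo-Zhang-Guo \cite{GZG} in and above the energy space, and by
Fang-Nakanishi \cite{FN} in $L^2$. To describe the limit, put
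\[
A=-\Delta+\ve^2\Delta^2,\qquad \omega=\sqrt A,\qquad
\Ie=(1-\ve^2\Delta)^{-1},
\]
so that $A\Ie=-\Delta$. The second equation of \eqref{QZ} then reads
\[
\lambda^{-2}\pt_t^2n_\lambda+AQ_\lambda=0,\qquad
Q_\lambda:=n_\lambda+\Ie|E_\lambda|^2 .
\]
Formally $Q_\lambda\to0$, which leads to
\begin{equation}\label{NLS}
i\pt_tE_\infty=AE_\infty-(\Ie|E_\infty|^2)E_\infty,\qquad
E_\infty(0)=E_0.
\end{equation}
Unless $Q_\lambda$ vanishes at $t=0$, it contains the initial layer
\[
Q^{(0)}_\lambda(t)=\cos(\lambda t\omega)f_0,\qquad
f_0:=n_0+\Ie|E_0|^2 .
\]
Fang-Lin-Segata \cite[Theorems 1.1--1.3]{FLS} justified this limit, with
rates, for data in weighted Sobolev spaces. Their proof has three parts.
They bound high Sobolev norms of $(E_\lambda,n_\lambda)$ uniformly in
$\lambda$, using the Br\'ezis-Gallou\"et inequality for $d=2$ and
Strichartz estimates for $d=3$. They then propagate weighted norms of
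$E_\lambda$. Finally they prove pointwise decay estimates for the three
terms of $Q_\lambda$ in each dimension. The purpose of this paper is to
give a proof that needs none of these three parts.

We use the function spaces
\[
X_s=H^s\times H^{s-1}\times(H^{s-3}\cap\dot H^{-1}),\qquad
Z=\begin{cases}L^1\cap L^2,& d=1,2,\\ L^2,& d=3,\end{cases}
\]
on $\R^d$, where $\|f\|_{\dot H^{-1}}=\||\xi|^{-1}\hat f\|_{L^2}$ and the
last two components of $X_s$ are real valued. The main result is the
following.

\begin{thm}\label{main}
Let $d=1,2,3$, let $s\ge6$ be an integer, and let $(E_0,n_0,n_1)\in X_s$.
For each $\lambda\ge1$ the system \eqref{QZ} has a unique solution with
$(E_\lambda,n_\lambda,\pt_tn_\lambda)\in C([0,\infty);X_s)$, and
\eqref{NLS} has a unique solution $E_\infty\in C([0,\infty);H^s)$.
Suppose moreover that $s\ge7$, and let $T>0$.

\smallskip\noindent
{\rm(i)} If $n_0\in Z$, then
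\begin{equation}\label{T1}
\sup_{0\le t\le T}\Big(\|E_\lambda-E_\infty\|_{H^{s-5}}
+\|Q_\lambda-Q^{(0)}_\lambda\|_{H^{s-6}}\Big)\le C\lambda^{-1}.
\end{equation}

\noindent
{\rm(ii)} If $f_0=0$ and $n_1=\nabla\cdot\phi$ for a vector field
$\phi\in Z$, then
\begin{equation}\label{T2}
\sup_{0\le t\le T}\|E_\lambda-E_\infty\|_{H^{s-5}}\le C\lambda^{-2}.
\end{equation}
Both estimates hold for all $\lambda\ge1$, with $C$ independent of
$\lambda$.
\end{thm}

\begin{rem}
Theorem \ref{main} contains Theorems 1.1--1.3 of \cite{FLS}. There
$s=3M$, with $M\ge2$ for existence and $M\ge3$ for the rates. The rates
are measured in $H^m$ with $m\le s-6$, except in part (ii) for $d=1$,
where $m\le s-5$. These ranges are covered by \eqref{T1} and \eqref{T2}.

The hypotheses of part (i) in \cite{FLS} include $(1+|x|^2)f_0\in L^2$.
As $d\le3$, this gives $f_0\in L^1$. The operator $\Ie$ is convolution
with an integrable kernel, so $\Ie|E_0|^2\in L^1$, and hence $n_0\in Z$.
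The hypotheses of part (ii) include $(1+|x|^2)(\nabla^{-1}n_1+b)\in L^2$,
where $b$ is a quadratic form in the derivatives of $E_0$ and
$\overline{E_0}$ of order at most four. Since $b\in L^1\cap L^2$, we get
$\nabla^{-1}n_1\in L^1\cap L^2$, and this field is our $\phi$ up to sign.
The other assumptions of \cite{FLS}, namely $|x|^ME_0\in L^2$ and the
$\dot H^{-\sigma}$ conditions for $d=2$, are not needed.
\end{rem}

\begin{rem}
For $d=2$, the rate in part (ii) of \cite{FLS} is
$\lambda^{-2}\log\lambda$. (Near $\lambda=1$ the logarithm must be read as
$\log(1+\lambda)$, which is what the proof there gives.) The estimate
\eqref{T2} shows that this factor can be dropped. For $d=3$, the
conditions involving $Z$ hold for all data in $X_s$.
\end{rem}

We now outline the proof. Suppose that we replace $|E_\lambda|^2$ by
$|E_\infty|^2$ in the wave equation. Then $Q_\lambda$ is replaced by the
solution of a linear problem, and the time integral $W_\lambda$ of that
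solution is given by an explicit formula. It has size $\lambda^{-1}$ in
case (i) and $\lambda^{-2}$ in case (ii). We compare $E_\lambda$ with
\[
V=e^{-iW_\lambda}E_\infty .
\]
Since $|V|=|E_\infty|$, the phase produces no error in the wave equation.
In the Schr\"odinger equation it absorbs the rapidly oscillating
potential and leaves a commutator of the size of $W_\lambda$. One energy
estimate then bounds $E_\lambda-V$. In that estimate $E_\lambda$ is close
to $V$, so no a priori bound uniform in $\lambda$ is required.

Several ingredients are borrowed. Estimating a residual and then applying
Gronwall's lemma to the error is the usual way to justify modulation
equations, see Kirrmann-Schneider-Mielke \cite{KSM}. The cancellation in
our energy is the one behind the conservation of the Hamiltonian, and it
is also used in the higher order energies of \cite[Section 2]{FLS}. The
phase is an exponentiated form of integration by parts in time in the wave
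factor alone. That integration by parts is used for $\ve=0$ in \cite{JSW}.
Bao-Su \cite{BS} treat the initial layer as an oscillatory potential in the
Schr\"odinger equation. Section 4 uses the Kato smoothing argument of
Kenig-Ponce-Vega \cite{KPV2} and an argument of Stein-Wainger \cite{StW},
both of which we reproduce.

The paper is organized as follows. Section 2 constructs the global
solutions. In Section 3 we state a lemma on $W_\lambda$ and deduce Theorem
\ref{main} from it. The lemma is proved in Section 4.

We write $a\lesssim b$ for $a\le Cb$. Constants may depend on $\ve$, $d$,
$s$, $T$ and the data, but not on $\lambda$ unless we say so. The symbols
of $A$ and $\omega$ are denoted by $A(\xi)$ and
$\omega(\xi)=|\xi|(1+\ve^2|\xi|^2)^{1/2}$.

\section{\bf Preliminaries}

Since $d\le3$, we have $H^2\subset L^\infty$ and $H^1\subset L^4$. We shall
use the Gagliardo-Nirenberg inequality and the Moser inequality (see
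\cite[Chapter 13, \S3]{T}):
\begin{align}
\|f\|_{L^4}&\lesssim\|f\|_{L^2}^{1-d/8}\|\Delta f\|_{L^2}^{d/8},
\label{GN}\\
\|fg\|_{H^r}&\lesssim\|f\|_{L^\infty}\|g\|_{H^r}
+\|f\|_{H^r}\|g\|_{L^\infty},\qquad r=0,1,2,\dots.\label{Moser}
\end{align}
In particular $H^r$ is an algebra for $r\ge2$. Set
$\|w\|_{Y^r}=\|w\|_{L^\infty}+\|\nabla w\|_{H^{r-1}}$. For integers
$r\ge2$ we also have
\begin{equation}\label{mult}
\|fg\|_{H^1}\lesssim\|f\|_{H^2}\|g\|_{H^1},\qquad
\|wf\|_{H^r}\lesssim\|w\|_{Y^r}\|f\|_{H^r}.
\end{equation}
Both follow from the Leibniz rule, because each resulting product lies in
$L^\infty\cdot L^2$ or has both factors in $H^1\subset L^4$.

The next proposition is the existence part of Theorem \ref{main}. It is
known \cite{GZG,FLS}, but at this regularity the proof is elementary, since
the bounds are allowed to grow with $\lambda$.

\begin{prop}\label{exist}
Let $s\ge6$ be an integer and $(E_0,n_0,n_1)\in X_s$. Then \eqref{QZ} and
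\eqref{NLS} have unique solutions in $C([0,\infty);X_s)$ and
$C([0,\infty);H^s)$, respectively. For any $T>0$ and $\lambda_0\ge1$,
\begin{equation}\label{crude}
\sup_{1\le\lambda\le\lambda_0}\ \sup_{0\le t\le T}
\big(\|E_\lambda\|_{H^{s-1}}+\|n_\lambda\|_{H^{s-1}}\big)<\infty .
\end{equation}
\end{prop}

\noindent{\bf Proof of Proposition \ref{exist}.}
We omit the subscript $\lambda$ and put
$N=n+i\lambda^{-1}\omega^{-1}\pt_tn$. Then $(E,n,\pt_tn)\in X_s$ if and
only if $(E,N)\in H^s\times H^{s-1}$, and \eqref{QZ} is equivalent to
\begin{equation}\label{first}
i\pt_tE=AE+nE,\qquad i\pt_tN=\lambda\omega(N+\Ie|E|^2),\qquad n=\re N.
\end{equation}
The operator $\omega\Ie$ has a bounded symbol, and $H^{s-1}$ is an algebra.
Hence Picard iteration gives a unique maximal solution in
$H^{s-1}\times H^{s-1}$, which continues as long as this norm stays
bounded. The mass $\|E\|_{L^2}^2$ and the Hamiltonian
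\[
\|\omega E\|_{L^2}^2+\tfrac12\|\Ie^{-1/2}N\|_{L^2}^2+\int n|E|^2\,dx
\]
are conserved. Indeed, the first two terms of the Hamiltonian have
derivatives $-\int n\,\pt_t|E|^2dx$ and $-\int|E|^2\pt_tn\,dx$. By
\eqref{GN}, the last term is at most
$\frac14\|N\|_{L^2}^2+C\|\Delta E\|_{L^2}^{d/2}$ in absolute value. As
$d/2<2$, it follows that $\|E(t)\|_{H^2}\le C$. Duhamel's formula for $N$
now gives $\|N(t)\|_{H^2}\le C(1+\lambda t)$. So $E$ and $N$ are bounded in
$L^\infty$ for bounded $t$ and $\lambda$. By Duhamel's formula,
\eqref{Moser} and Gronwall's lemma, they are bounded in $H^{s-1}$ as well.
This proves global existence in $H^{s-1}\times H^{s-1}$, and \eqref{crude}.

To recover the last derivative of $E$ we differentiate in time, as in
\cite{OT1}. The function $v=\pt_tE\in C([0,\infty);H^{s-5})$ solves
\[
i\pt_tv=Av+nv+(\pt_tn)E,\qquad v(0)=-i(AE_0+n_0E_0)\in H^{s-4}.
\]
Here $(\pt_tn)E$ is continuous in $H^{s-3}$, and multiplication by $n$ is
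bounded on $H^{s-5}$ and on $H^{s-4}$. This linear problem is therefore
uniquely solvable in each of these two spaces, so $v$ is continuous in
$H^{s-4}$. Then so is $AE=iv-nE$, and $E\in C([0,\infty);H^s)$.

For \eqref{NLS}, Picard iteration applies directly in $H^s$. The mass and
the quantity
$\|\omega E_\infty\|_{L^2}^2-\frac12\|\Ie^{1/2}|E_\infty|^2\|_{L^2}^2$ are
conserved, so \eqref{GN} bounds $E_\infty$ in $H^2$. Then \eqref{Moser} and
Gronwall's lemma bound it in $H^s$ on bounded time intervals. \qed

\section{\bf Proof of Theorem \ref{main}}

From now on $s\ge7$ and $0\le t\le T$. We write $E,n,F$ for
$E_\lambda,n_\lambda,E_\infty$. By the equations, $E$ and $F$ belong to
$C([0,T];H^s)\cap C^1([0,T];H^{s-4})$. Put
\[
\delta=\lambda^{-1}\ \text{ in case (i)},\qquad
\delta=\lambda^{-2}\ \text{ in case (ii)}.
\]
Let $h=n_1+\Ie\pt_t|F|^2$, which is independent of $\lambda$. We define the
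real valued function $W=W_\lambda$ by
\begin{equation}\label{W}
W(t)=\frac{\sin(\lambda t\omega)}{\lambda\omega}f_0
+\int_0^t\frac{\sin(\lambda(t-\tau)\omega)}{\lambda\omega}h(\tau)\,d\tau .
\end{equation}
Then $W\in C^1([0,T];H^{s-3})$, and
\begin{equation}\label{Wt}
\pt_tW=Q^{(0)}_\lambda+\int_0^t\cos(\lambda(t-\tau)\omega)h(\tau)\,d\tau .
\end{equation}

\begin{lem}\label{phase}
Under the assumptions of Theorem \ref{main} {\rm(i)} or {\rm(ii)},
\[
\|W\|_{Y^{s-1}}\lesssim\delta,\qquad
\|\pt_tW-Q^{(0)}_\lambda\|_{H^{s-3}}\lesssim\lambda^{-1}
\]
for all $t\in[0,T]$ and $\lambda\ge1$.
\end{lem}

This is a statement about a linear equation with a fixed source. We
postpone its proof to Section 4.

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Let $k=s-5\ge2$.

\smallskip\noindent\underline{Step 1: the approximate solution.}
Set $\theta=e^{-iW}-1$. By Lemma \ref{phase} and \eqref{mult},
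multiplication by $W$ has norm $O(\delta)$ on $H^r$ for $2\le r\le k+4$.
Summing the exponential series, we see that the same is true of
multiplication by $\theta$. Define
\[
V=e^{-iW}F,\qquad \nu=\pt_tW-\Ie|F|^2,\qquad R=A(\theta F)-\theta AF .
\]
Then $V\in C^1([0,T];H^k)$, and \eqref{NLS} gives
\begin{equation}\label{V}
i\pt_tV=e^{-iW}AF+\nu V=AV+\nu V-R .
\end{equation}
Since $F$ is bounded in $H^{k+4}$, the bound for $\theta$ and Lemma
\ref{phase} yield
\begin{equation}\label{Vb}
\|V-F\|_{H^k}+\|R\|_{H^k}\lesssim\delta,\qquad
\|V\|_{H^k}+\|\nu\|_{H^k}+\|\pt_tV\|_{H^k}\lesssim1 .
\end{equation}

\smallskip\noindent\underline{Step 2: the equations for the error.}
Set
\begin{gather*}
u=E-V,\qquad \rho=|E|^2-|F|^2=|E|^2-|V|^2,\\
P(t)=\int_0^te^{-i\lambda(t-\tau)\omega}\Ie\pt_\tau\rho(\tau)\,d\tau,
\qquad q=\re P .
\end{gather*}
By \eqref{first}, the function $N+\Ie|E|^2$ satisfies
$(\pt_t+i\lambda\omega)(N+\Ie|E|^2)=\Ie\pt_t|E|^2$, with initial value
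$f_0+i\lambda^{-1}\omega^{-1}n_1$. The real part of Duhamel's formula is
\[
Q_\lambda=Q^{(0)}_\lambda+\int_0^t\cos(\lambda(t-\tau)\omega)
\big(n_1+\Ie\pt_\tau|E|^2\big)\,d\tau .
\]
Subtracting \eqref{Wt}, we obtain
\begin{equation}\label{q}
q=Q_\lambda-\pt_tW,\qquad\text{that is,}\qquad n=\nu+q-\Ie\rho .
\end{equation}
Together with \eqref{V}, this gives
\begin{equation}\label{err}
i\pt_tu=(1+A)u+qE+G,\qquad \pt_tP=-i\lambda\omega P+\Ie\pt_t\rho,
\end{equation}
where $G=(\nu-1)u-(\Ie\rho)E+R$. We have
$(u,P)\in C^1([0,T];H^k\times H^{k-1})$ and $u(0)=P(0)=0$.

\smallskip\noindent\underline{Step 3: the energy estimate.}
We use the real inner product
\[
(f,g)=\sum_{|\alpha|\le k-2}\re\int\pt^\alpha f\,
\overline{\pt^\alpha g}\,dx
\]
and the energy
\[
\cE=((1+A)u,u)+\tfrac12(\Ie^{-1}P,P),
\]
which is comparable to $\|u\|_{H^k}^2+\|P\|_{H^{k-1}}^2$. We claim that
\begin{equation}\label{claim}
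\frac{d\cE}{dt}\le C_1(\cE+\delta^2)\qquad\text{whenever }\cE\le1,
\end{equation}
with $C_1$ independent of $\lambda$. Suppose that $\cE\le1$. Then
\eqref{Vb} gives $\|E\|_{H^k}\lesssim1$, and so
$\|\rho\|_{H^k}\lesssim\|u\|_{H^k}$. Hence, by \eqref{Vb} and \eqref{err},
\begin{equation}\label{Gb}
\|G\|_{H^k}+\|\pt_tu\|_{H^{k-4}}\lesssim\cE^{1/2}+\delta .
\end{equation}

We now differentiate $\cE$. Since $(i\pt_tu,\pt_tu)=0$ and
$(\Ie^{-1}P,i\lambda\omega P)=0$, the equations \eqref{err} give
\[
\frac{d\cE}{dt}=-2(qE+G,\pt_tu)+(q,\pt_t\rho).
\]
Note that the term containing $\lambda$ has dropped out. Next,
$\pt_t\rho=2\re(\overline E\pt_tu+\overline u\pt_tV)$ and $q$ is real.
Therefore
\begin{equation}\label{dE}
\frac12\frac{d\cE}{dt}
=\big[(q,\overline E\pt_tu)-(qE,\pt_tu)\big]
+(q,\overline u\pt_tV)-(G,\pt_tu).
\end{equation}
By \eqref{Vb} and \eqref{Gb},
\[
|(q,\overline u\pt_tV)|\lesssim\cE,\qquad
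|(G,\pt_tu)|\lesssim\|G\|_{H^k}\|\pt_tu\|_{H^{k-4}}\lesssim\cE+\delta^2 .
\]
Expand the bracket in \eqref{dE} by the Leibniz rule. The terms in which no
derivative falls on $E$ cancel, and the bracket equals
\[
\sum_{|\alpha|\le k-2}\ \sum_{0\ne\beta\le\alpha}\binom\alpha\beta
\re\int\pt^\beta E\,\big(\pt^\alpha q\,\pt^{\alpha-\beta}\pt_t\overline u
-\pt^{\alpha-\beta}q\,\pt^\alpha\pt_t\overline u\big)\,dx .
\]
Here $|\beta|\le k-2$ and $|\alpha-\beta|\le k-3$. We estimate the three
factors of the first product in $H^2$, $H^1$, $H^{-1}$, and those of the
second in $H^2$, $H^2$, $H^{-2}$. By \eqref{mult} and \eqref{Gb}, the
bracket is bounded by
\[
C\|E\|_{H^k}\|q\|_{H^{k-1}}\|\pt_tu\|_{H^{k-4}}\lesssim\cE+\delta^2 .
\]
This proves \eqref{claim}.

\smallskip\noindent\underline{Step 4: conclusion.}
Since $\cE(0)=0$, Gronwall's lemma gives $\cE(t)\le(e^{C_1T}-1)\delta^2$
as long as $\cE\le1$. If $\lambda\ge\lambda_0:=e^{C_1T/2}$, this bound is
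less than $1$, so by continuity it holds on all of $[0,T]$. Thus
$\|u\|_{H^{s-5}}+\|q\|_{H^{s-6}}\lesssim\delta$. By \eqref{q},
\[
E-F=u+(V-F),\qquad
Q_\lambda-Q^{(0)}_\lambda=q+(\pt_tW-Q^{(0)}_\lambda).
\]
Now \eqref{Vb} and Lemma \ref{phase} give \eqref{T1} and \eqref{T2} for
$\lambda\ge\lambda_0$. For $1\le\lambda\le\lambda_0$, the left sides of
\eqref{T1} and \eqref{T2} are bounded by \eqref{crude}, and it suffices to
enlarge $C$. \qed

\section{\bf Estimates for $W_\lambda$}

It remains to prove Lemma \ref{phase}. For $\tau\in\R$ put
\[
S(\tau)=\frac{\sin(\tau\omega)}{\omega},\qquad
B(\tau)=\frac{1-\cos(\tau\omega)}{\omega^2}.
\]
From $\omega(\xi)\ge\ve|\xi|(1+|\xi|^2)^{1/2}$ and Plancherel's theorem we
get, for $r\ge0$ and uniformly in $\tau$,
\begin{equation}\label{SB}
\begin{gathered}
\|\nabla S(\tau)f\|_{H^{r}}\lesssim\|f\|_{H^r},\\
\|S(\tau)f\|_{H^{r+2}}+\|\nabla B(\tau)f\|_{H^{r+3}}
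\lesssim\|f\|_{H^r\cap\dot H^{-1}}.
\end{gathered}
\end{equation}
We need two further facts: an $L^\infty$ bound for these operators, and the
regularity of the source $h$.

\begin{lem}\label{kernel}
Uniformly in $\tau\in\R$,
\[
\|S(\tau)f\|_{L^\infty}\lesssim\|f\|_Z,\qquad
\|B(\tau)\nabla\cdot\psi\|_{L^\infty}\lesssim\|\psi\|_Z .
\]
\end{lem}

\noindent{\bf Proof of Lemma \ref{kernel}.}
Both symbols are bounded by $2/\omega(\xi)$. This function is square
integrable on $\{|\xi|>1\}$. On $\{|\xi|\le1\}$ it is square integrable if
$d=3$, and integrable if $d=2$. By the Fourier inversion formula, only the
frequencies $|\xi|\le1$ in dimension one remain. For these it suffices to
bound the convolution kernels, which are constant multiples of
\[
\int_0^1\cos(x\xi)\sin(\tau\omega(\xi))\frac{d\xi}{\omega(\xi)},\qquad
\int_0^1\sin(x\xi)\big(1-\cos(\tau\omega(\xi))\big)
\frac{\xi\,d\xi}{\omega(\xi)^2}.
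\]
On $(0,1)$, both $1/\omega(\xi)$ and $\xi/\omega(\xi)^2$ differ from
$1/\xi$ by a bounded function. By the addition formulas, it is enough to
show that
\begin{equation}\label{osc}
\sup_{a,b\in\R}\Big|\int_0^1\sin\big(a\xi+b\omega(\xi)\big)
\frac{d\xi}{\xi}\Big|<\infty .
\end{equation}
Let $\eta=\min(1,|b|^{-1/3})$. Since $|\omega(\xi)-\xi|\le\xi^3$, the
integral over $(0,\eta)$ differs by at most $|b|\eta^3\le1$ from the
Dirichlet integral $\int_0^\eta\sin((a+b)\xi)\,d\xi/\xi$, which is
uniformly bounded. If $\eta<1$, we apply van der Corput's lemma
\cite[Chapter VIII, \S1.2]{St} on $[\eta,1]$. It states that if $\Phi$ is
real and smooth and $|\Phi'''|\ge\mu>0$ there, then
\[
\Big|\int_\eta^1e^{i\Phi}g\,d\xi\Big|
\le C\mu^{-1/3}\Big(|g(1)|+\int_\eta^1|g'|\,d\xi\Big)
\]
with an absolute constant $C$. Take $\Phi=a\xi+b\omega(\xi)$ and $g=1/\xi$.
Since $\omega'''(\xi)=3\ve^2(1+\ve^2\xi^2)^{-5/2}$ is bounded below on
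$(0,1]$, the integral over $(\eta,1)$ is $O(|b|^{-1/3}\eta^{-1})=O(1)$.
This proves \eqref{osc}. \qed

\medskip
Equation \eqref{NLS} gives
$\pt_t|F|^2=2\im(\overline FAF)=\nabla\cdot J$, where
\[
J=-2\im(\overline F\nabla F)
+2\ve^2\im(\overline F\nabla\Delta F-\nabla\overline F\Delta F).
\]
Thus $h=n_1+\nabla\cdot\Ie J$.

\begin{lem}\label{current}
We have $J\in C([0,T];H^{s-3})\cap C^1([0,T];L^1\cap L^2)$ and
$\pt_tJ\in L^2(0,T;H^{s-6})$. In particular,
\begin{equation}\label{h}
h\in C([0,T];H^{s-3}\cap\dot H^{-1}),\qquad
\pt_th\in L^1(0,T;H^{s-5}\cap\dot H^{-1}).
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{current}.}
The first assertion follows from
$F\in C([0,T];H^s)\cap C^1([0,T];H^{s-4})$ and $s\ge7$. A derivative of
$\pt_tJ$ of order at most $s-6$ is a linear combination of products
$\pt^\alpha\overline F\,\pt^\beta\pt_tF$ with $|\alpha|+|\beta|\le s-3$,
and of their conjugates. If $|\beta|\le s-4$, such a product is bounded in
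$L^\infty\cdot L^2$. If $|\beta|=s-3$, then $\alpha=0$, and by \eqref{NLS}
the function $\pt^\beta\pt_tF+i\ve^2\Delta^2\pt^\beta F$ is bounded in
$L^2$. So it suffices to prove that
\begin{equation}\label{top}
\overline F\,\pt_l\pt^\gamma F\in L^2((0,T)\times\R^d),\qquad
|\gamma|=s,\quad 1\le l\le d .
\end{equation}

Write $x=(x_l,x')$ and $\xi=(\xi_l,\xi')$, the primed variables being
absent if $d=1$. On each half space $\pm\xi_l>0$, the map
$\xi\mapsto(A(\xi),\xi')$ is injective, with Jacobian
\[
|\pt_lA(\xi)|=|\xi_l|(2+4\ve^2|\xi|^2)\ge4\ve\xi_l^2 .
\]
This change of variables and Plancherel's theorem in $(t,x')$ give the
smoothing estimate
\[
\sup_{x_l}\|\pt_le^{-itA}f\|_{L^2_{t,x'}}^2
\lesssim\int\frac{\xi_l^2}{|\pt_lA(\xi)|}|\hat f(\xi)|^2d\xi
\lesssim\|f\|_{L^2}^2 .
\]
The nonlinear term of \eqref{NLS} is continuous in $H^s$. Hence Duhamel's
formula and Minkowski's inequality show that
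$\pt_l\pt^\gamma F\in L^\infty_{x_l}L^2_{t,x'}$, with $t\in(0,T)$. On the
other hand,
\[
\sup_{t,x'}|F|\lesssim\|E_0(x_l,\cdot)\|_{H^2_{x'}}
+\int_0^T\|\pt_tF(t,x_l,\cdot)\|_{H^2_{x'}}\,dt,
\]
and the right side is square integrable in $x_l$. Thus
$F\in L^2_{x_l}L^\infty_{t,x'}$, and H\"older's inequality gives
\eqref{top}. \qed

\medskip\noindent{\bf Proof of Lemma \ref{phase}.}
Integrating by parts in \eqref{Wt}, we have
\[
\pt_tW-Q^{(0)}_\lambda=\lambda^{-1}\Big(S(\lambda t)h(0)
+\int_0^tS(\lambda(t-\tau))\pt_\tau h(\tau)\,d\tau\Big).
\]
By \eqref{SB} and \eqref{h}, this is $O(\lambda^{-1})$ in $H^{s-3}$. We now
estimate $W$.

\smallskip\noindent\underline{Case (i).}
Formula \eqref{W} reads
\[
\lambda W=S(\lambda t)f_0+\int_0^tS(\lambda(t-\tau))h(\tau)\,d\tau .
\]
Since $f_0\in Z\cap H^{s-1}$, the first term is bounded in $Y^{s-1}$ by
Lemma \ref{kernel} and \eqref{SB}. The second term is bounded in
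$H^{s-1}\subset Y^{s-1}$ by \eqref{SB} and \eqref{h}.

\smallskip\noindent\underline{Case (ii).}
Now $f_0=0$, and integration by parts in \eqref{W} gives
\[
\lambda^2W=B(\lambda t)h(0)
+\int_0^tB(\lambda(t-\tau))\pt_\tau h(\tau)\,d\tau .
\]
The gradient of the right side is bounded in $H^{s-2}$ by \eqref{SB} and
\eqref{h}. Moreover,
\[
h(0)=\nabla\cdot(\phi+\Ie J(0)),\qquad \pt_th=\nabla\cdot\Ie\pt_tJ .
\]
The fields $\phi+\Ie J(0)$ and $\Ie\pt_tJ$ are bounded in $Z$ by Lemma
\ref{current}. So Lemma \ref{kernel} bounds the right side in $L^\infty$.
Hence $\|W\|_{Y^{s-1}}\lesssim\lambda^{-2}$, and the proof is complete.
\qed

\end{document}
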